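# Hyperbolic initial boundary value problems in $H^s$: rough coefficients, time-integrable sources and quasilinear systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Audiard proved that a noncharacteristic, $L^2$-well-posed hyperbolic boundary problem with smooth coefficients propagates $H^s$ regularity for every real $s\ge0$. We extend this to Lipschitz, Hölder and Sobolev coefficients and to sources whose derivatives are only integrable in time. We also show that the compatibility conditions are necessary. We then prove that quasilinear systems with nonlinear boundary conditions are well posed in $H^s$, without loss of derivatives, for every real $s>d/2+1$.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $\Omega_T=(0,T)\times\Omega$ and $\Sigma_T=(0,T)\times\partial\Omega$. We consider the noncharacteristic problem
$$Lu:=\partial_tu+\sum_{j=1}^dA_j\partial_ju=f\ \text{ in }\Omega_T,\qquad Bu=g\ \text{ on }\Sigma_T,\qquad u(0)=u_0, \tag{1.1}$$
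where $u$ takes values in $\mathbb R^q$, and its quasilinear version.

### 1.1. Previous results

**Linear problems.** Suppose that the coefficients are smooth and that (1.1) is well posed in $L^2$. Rauch and Massey [RM] proved $H^k$ regularity for integer $k$ and compatible data $(u_0,f,g)\in H^k\times H^k\times H^{k+1/2}$.

The best general result I know is Audiard's [Au]. For every real $s\geq0$, compatible data in $H^s\times H^s\times H^s$ give a solution in $H^s\cap\bigcap_{j\le s}C^j_tH^{s-j}_x$ with trace in $H^s$. At half-integers, one compatibility condition is nonlocal.

Sobolev coefficients are treated at integer regularity in [M1] and [BS, Ch. 9]. For $2\times2$ systems with $d=1$, Iguchi and Lannes [IL] also obtain integer-order estimates involving an $L^1$ norm in time of the source.

**Quasilinear problems.** Under the uniform Lopatinskii condition, local existence was announced in [RM] and proved in [Mo]; see also [BS, Ch. 11]. The solution has integer regularity, and half a derivative is lost relative to the data, as discussed in [IL].

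Results without loss are known at integer $s>d/2+1$ for symmetrizable systems ([Sc]; see also [M1]) and for $d=1$ [IL]. The integer theory is still the one used in recent work such as [Y]. By contrast, the Cauchy problem is well posed for every real $s>d/2+1$ [Ka].

### 1.2. Setting

**The domain.** We assume that $\Omega$ is uniformly smooth, in the following sense.

- There is a finite partition of unity $\chi_0,\dots,\chi_I\in C_b^\infty$ on $\overline\Omega$, with $\operatorname{supp}\chi_0$ at positive distance from $\partial\Omega$.
- For $i\geq1$, a uniform neighbourhood of $\operatorname{supp}\chi_i$ carries a chart in which $\Omega$ is $\{x_d>0\}$.
- With $\nu$ the inward unit normal, $(x,y)\mapsto x+y\nu(x)$ is a diffeomorphism of $\partial\Omega\times(0,t_0)$ into $\Omega$, for some small $t_0$.

All these maps and their inverses have bounded derivatives of every positive order. Half-spaces and smooth domains with compact boundary are examples. Single bars denote norms on the boundary.

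**The spaces.** Put $X_p=L^p_tL^2_x$. Let $(\Delta_n)_{n\geq0}$ be the Littlewood–Paley decomposition of $\mathbb R^{1+d}$ in $(t,x)$. For $s>0$ set
$$\|u\|_{\mathcal F^s}^2=\sum_n4^{ns}\|\Delta_nu\|_{X_1}^2,\qquad \|u\|_{\mathcal E^s}^2=\sum_n4^{ns}\|\Delta_nu\|_{X_\infty}^2 .$$
On subdomains these spaces are defined by restriction. They are space-time versions of the Chemin–Lerner spaces. Bernstein's and Hölder's inequalities give
$$\mathcal F^{s+1}\subset H^{s+1/2}\subset\mathcal E^s\subset\bigcap_{0\le j<s}C^j_tH^{s-j}_x,\qquad \mathcal E^s(\Omega_T)\subset H^s(\Omega_T)\subset\mathcal F^s(\Omega_T). \tag{1.2}$$

**Well-posedness in $L^2$.** A *solution* of (1.1) is a distributional solution $u\in C([0,T];L^2)$ whose boundary trace lies in $L^2(\Sigma_T)$. The trace exists in $H^{-1}$ by the first of the following hypotheses.

**(H1)** $A_j,B\in W^{1,\infty}$, and $\sum A_j\nu_j$ is invertible on $\Sigma_T$ with inverse bounded by $C_*$.

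**(H2)** For all $(u_0,f,g)\in L^2\times X_1\times L^2$ there is a solution. For $0<\tau\le T$ and $u\in H^1(\Omega_\tau)$,
$$\|u\|_{X_\infty(\Omega_\tau)}+|u|_{L^2(\Sigma_\tau)}\le C_*\big(\|u(0)\|_{L^2}+\|Lu\|_{X_1(\Omega_\tau)}+|Bu|_{L^2(\Sigma_\tau)}\big). \tag{1.3}$$

By Duhamel's principle, (H2) follows from the semigroup hypothesis of [Au] when that hypothesis holds uniformly in the initial time. This is automatic for time-independent coefficients. It also holds under the usual sufficient conditions, for which see [BS, M2].

**Regularity of the coefficients.** Given $s>0$, we assume one of the following.

**(R1)** $A_j,B\in C_b^\sigma$ with $\sigma>s$ and $\sigma\geq1$. For integer $\sigma$ this means $W^{\sigma,\infty}$.

**(R2)** $A_j\in C_b^\infty+\mathcal E^r(\Omega_T)$ and $B\in C_b^\infty+H^r(\Sigma_T)$, with $r\geq s$ and $r>d/2+1$.

**Compatibility.** Let $u_0\in H^s(\Omega)$, $f\in\mathcal F^s(\Omega_T)$ and $g\in H^s(\Sigma_T)$. For $j<s$, define $u_j\in H^{s-j}(\Omega)$ recursively by
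$$u_{j+1}=\partial_t^jf(0)-\sum_{i=1}^d\sum_{l=0}^j\binom jl\partial_t^lA_i(0)\,\partial_iu_{j-l}. \tag{1.4}$$
This formula, and the uses of the Leibniz and chain rules below, are justified by (1.2) and two standard product rules:
$$C_b^a\cdot H^c\subset H^c\quad(a>c\geq0),\qquad H^a\cdot H^{a'}\subset H^c\ \text{ on }\mathbb R^D\quad(a,a'\geq c\geq0,\ a+a'-c>D/2).$$

The data are *compatible* if
$$\partial_t^jg(0)=\sum_{l=0}^j\binom jl\partial_t^lB(0)\,u_{j-l}|_{\partial\Omega}\qquad(0\le j<s-\tfrac12)$$
and if, when $s=k+\frac12$ with $k\in\mathbb N=\{0,1,\dots\}$, the function
$$\mathfrak d(t,x)=t^{-1/2}\Big(\partial_t^kg(t,x)-\sum_{l=0}^k\binom kl\partial_t^lB(t,x)\,u_{k-l}(x+t\nu(x))\Big)$$
belongs to $L^2(\Sigma_{t_0})$. These are the conditions of [Au]. We put $\mathfrak d=0$ for other $s$, and
$$\mathcal D_s=\|u_0\|_{H^s}+\|f\|_{\mathcal F^s}+|g|_{H^s}+|\mathfrak d|_{L^2}.$$

### 1.3. Results

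**Theorem A.** *Let $s>0$. Assume (H1), (H2), and either (R1) or (R2). Let $(u_0,f,g)\in H^s\times\mathcal F^s\times H^s$. The solution of (1.1) is unique. It satisfies*
$$u\in\mathcal E^s(\Omega_T),\qquad u|_{\Sigma_T}\in H^s(\Sigma_T) \tag{1.5}$$
*if and only if the data are compatible. In that case $\|u\|_{\mathcal E^s}+|u|_{H^s}\le C\mathcal D_s$.*

By (1.2), this contains the regularity statement of [Au]. For integer $s$ and $f\in H^s$, the remaining property $u\in C_t^sL^2$ follows from the equation. We work on bounded time intervals and do not track exponential weights. The improvements are as follows.

1. **Coefficients.** They need not be smooth. For $0<s<1$, Lipschitz coefficients suffice. For $s>d/2+1$, they need only be as regular as the solution. The restriction $r\geq s$ cannot be dropped in general, since $\partial_tu+a(x_1)\partial_du=0$ has the local solution $x_d-ta(x_1)$ when $d\geq2$.
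2. **Sources.** The space $\mathcal F^s$ is strictly larger than $H^s$. For $0<t_1<T$ and $0\neq\varphi\in C_c^\infty(\Omega)$, the function $(t-t_1)_+^\beta\varphi(x)$ lies in $\mathcal F^s$ for $\beta>s-1$. It lies in $H^s$ only for $\beta>s-\frac12$.
3. **Necessity.** All the compatibility conditions, including the nonlocal one, are necessary.

Now consider, on a time interval $[0,T_0]$,
$$L_uu=f,\qquad b(t,x,u)|_{\partial\Omega}=g,\qquad u(0)=u_0, \tag{1.6}$$
and write
$$L_v=\partial_t+\sum_j A_j(t,x,v)\partial_j,\qquad B_v=\partial_ub(t,x,v).$$
The functions $A_j$ and $b$ are *smooth*, meaning $C^\infty$ on $\mathbb R^{1+d}\times\mathbb R^q$ with every derivative bounded for bounded $u$. We assume $b(t,x,0)=0$ and often omit $(t,x)$. Let $\mathcal O\subset\mathbb R^q$ be open.

**(Q)** Let $\mathcal K\subset\mathcal O$ be compact and $M>0$. On every subinterval of $[0,T_0]$, and for every $\mathcal K$-valued $v$ with $\|v\|_{W^{1,\infty}}\le M$, the pair $(L_v,B_v)$ satisfies (H1) and (H2) with $C_*=C_*(\mathcal K,M)$.

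This is what the classical $L^2$ theory provides for noncharacteristic symmetrizable systems, either with maximal strictly dissipative boundary conditions, or with constant multiplicities and the uniform Lopatinskii condition ([M1], [BS, Ch. 9]). We use no structure beyond (Q).

For $s>d/2+1$ and $j<s$, define $u_j$ by formally differentiating the equation in (1.6). Let $b_j$ be the resulting value of $\partial_t^j[b(t,x,u)]$ at $t=0$, which is a function on $\Omega$. Compatibility now means that $\partial_t^jg(0)=b_j|_{\partial\Omega}$ for $j<s-\frac12$ and, if $s=k+\frac12$, that
$$\mathfrak d(t,x)=t^{-1/2}\big(\partial_t^kg(t,x)-b_k(x+t\nu(x))\big)\in L^2(\Sigma_{t_0}).$$
A *Lipschitz solution* on $[0,T]$ is a solution in $W^{1,\infty}\cap H^1(\Omega_T)$ with values in a compact subset of $\mathcal O$.

**Theorem B.** *Assume (Q), and let $s>d/2+1$ be real. Consider compatible data in $H^s(\Omega)\times\mathcal F^s(\Omega_{T_0})\times H^s(\Sigma_{T_0})$, with $\mathcal D_s\le R_0$ and with $u_0$ valued in a compact set $\mathcal K\subset\mathcal O$.*

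1. ***Existence.*** *There is $T=T(\mathcal K,R_0)>0$ such that (1.6) has a Lipschitz solution on $[0,T]$ satisfying (1.5).*
2. ***Uniqueness and regularity.*** *On any interval $[0,T']\subset[0,T_0]$ there is at most one Lipschitz solution, and it satisfies (1.5) on that interval.*
3. ***Continuity.*** *Suppose that such data converge in $H^s\times\mathcal F^s\times H^s$ to data of the same class, and that the corresponding $\mathfrak d$ converge in $L^2$. Then the solutions converge in $\mathcal E^s(\Omega_T)$ and their traces converge in $H^s(\Sigma_T)$.*
4. ***Continuation.*** *If the maximal solution is bounded in $W^{1,\infty}$ and stays in a compact subset of $\mathcal O$, it exists on all of $[0,T_0]$.*

Thus the boundary problem is well posed in Kato's full range. To my knowledge, Theorem B is new for every non-integer $s$.

**Method.** The usual lifting of $u_0\in H^s$ lies in $H^{s+1/2}$, so its residual lies only in $H^{s-1/2}$. However, its part at frequency $2^n$ can be confined to times $|t|\lesssim2^{-n}$. Measured in $L^1_t$, it therefore gains a full derivative. Lemma 5 uses this to reduce the problem, without loss, to solutions that vanish for $t<0$.

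We also use three known ideas: Hörmander's tangential mollifiers with vanishing moments (see [CP, Au]), the telescoping arguments of Bony and Meyer (see [BCD]), and slowly growing frequency weights in the manner of Tao and Koch–Tzvetkov (see [IT]).

## 2. Calculus

### 2.1. Weighted norms

Fix an integer $m$ that exceeds each of $s,r,\sigma$ by at least $2$. Let $X$ be $X_p$, $L^\infty$, or $L^2$ of the lateral boundary. Let $W^mX$ consist of the functions whose space-time derivatives of order at most $m$ lie in $X$. Put
$$K_n(u;X)=\inf_v\big(\|u-v\|_X+2^{-nm}\|v\|_{W^mX}\big).$$
Then $K_n(u;X)\le K_0(u;X)=\|u\|_X$.

A *weight* is a sequence with $w_0=1$ and $0\le w_{n+1}\le2^{m-1}w_n$. We write
$$\langle c_n\rangle_w=\Big(\sum_n w_n^2c_n^2\Big)^{1/2},\qquad\|u\|_{X^w}=\langle K_n(u;X)\rangle_w .$$
For $X=X_1,X_\infty,L^2$ we denote $X^w$ by $\mathcal F^w,\mathcal E^w,H^w$ respectively.

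If $w$ is a weight, so are $w_n^-=2^{-n}w_n$ and the truncations $w_n1_{n\le N}$. Truncated norms are finite on all of $X$. This will justify our absorption arguments without any prior regularity. Uniformly in $w$, and for every $\eta>0$,
$$\Big\langle\sum_{k\le n}2^{(k-n)m}c_k\Big\rangle_w\le2\langle c_n\rangle_w,\qquad\|u\|_{X^{w^-}}\le\eta\|u\|_{X^w}+C_\eta\|u\|_X. \tag{2.1}$$

A linear operator bounded on $X$ and on $W^mX$ is bounded on $X^w$, uniformly in $w$. This applies to smooth cutoffs, changes of chart and extension by higher-order reflection. These operators are also bounded on $L^\infty$ and $W^{1,\infty}$. On
$$Q_\tau=(-\infty,\tau)\times\Omega$$
their bounds do not depend on $\tau$. Product estimates may therefore be proved on the whole space.

On the whole space let $S_n=\sum_{k\le n}\Delta_k$ and $S_{-1}=0$. Then $\|u-S_nu\|_X+\|\Delta_nu\|_X\lesssim K_n(u;X)$. Call $v_k$ a *$k$-block of size $c_k$* if $\|\partial^\alpha v_k\|_X\lesssim2^{k|\alpha|}c_k$ for $|\alpha|\le m$. By the definition of $K_n$,
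$$K_n\Big(R+\sum_{k\le n}v_k;X\Big)\lesssim\|R\|_X+\sum_{k\le n}2^{(k-n)m}c_k. \tag{2.2}$$
For $w_n=2^{ns}$, taking $R=\sum_{k>n}v_k$ gives
$$\Big\|\sum_k v_k\Big\|_{X^w}\lesssim\langle c_k\rangle_w. \tag{2.3}$$
Hence this weight yields the spaces $\mathcal F^s,\mathcal E^s,H^s$, with equivalent norms.

### 2.2. One-sided mollifiers

Fix $\rho\in C_c^\infty(\frac12,1)$ with integral $1$ and vanishing moments of orders $1,\dots,m$. Put $\rho_n=2^n\rho(2^n\cdot)$. Let $J_n$ be convolution with $\rho_n\otimes\dots\otimes\rho_n$ in the tangential variables $(t,x_1,\dots,x_{d-1})$, and set
$$N_nu=\int\rho_n(h)u(t,x',x_d+h)\,dh,\qquad P_n=J_nN_n .$$
These operators act on $(-\infty,\tau)\times\mathbb R^d_+$ and on $(-\infty,\tau)\times\mathbb R^d$. They preserve vanishing for $t<0$. On either set,
$$\|u-P_nu\|_X\lesssim K_n(u;X),\qquad\|u\|_{X^w}\approx\|u\|_X+\langle\|u-P_nu\|_X\rangle_w. \tag{2.4}$$

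The first bound is Taylor's formula, and it also holds for $J_n$. For the equivalence, apply (2.2) and (2.1) to
$$u=(1+P_n)(1-P_n)u+P_0^2u+\sum_{1\le k\le n}(P_k+P_{k-1})(P_k-P_{k-1})u .$$
The $k$-th summand is a $k$-block of size $\|u-P_ku\|_X+\|u-P_{k-1}u\|_X$. On the boundary, (2.4) holds with $J_n$ in place of $P_n$.

If $z$ vanishes for $t<0$, then
$$\|z\|_{\mathcal F^w(Q_\tau)}^2\lesssim\tau\int_0^\tau\|z\|^2_{\mathcal E^w(Q_t)}\,dt. \tag{2.5}$$
To see this, extend $z$ in $x$, use (2.4), and apply Cauchy–Schwarz in $t$ to $z$ and to each $z-P_nz$.

Finally, let $\phi(y)=-1_{y>0}\int_y^\infty\rho$, and define $M_n$ like $N_n$, with $\phi$ in place of $\rho$. The moments of $\phi$ of orders $0,\dots,m-1$ vanish. Integration by parts and Taylor's formula give
$$1-N_n=2^{-n}M_n\partial_d,\qquad\|M_nu\|_X\lesssim K_n(u;X). \tag{2.6}$$

### 2.3. Products and commutators

Let $\Gamma_nu=\int u(\cdot-2^{-n}h)\,d\gamma(h)$, where $\gamma$ is a compactly supported finite signed measure whose moments of orders $1,\dots,m-1$ vanish. Let $\partial$ be a coordinate derivative such that $\partial\gamma$ is a finite measure.

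We will take $\Gamma_n=P_n$ with any $\partial$, or $\Gamma_n=J_n$ or $M_nJ_{n-\lambda}$ with $\partial$ tangential and $\lambda$ a fixed integer. These operators are one-sided, so their commutators on a half-cylinder do not depend on how the functions are extended.

**Lemma 1.** *Let $X,Y,Z$ be mixed Lebesgue spaces on $\mathbb R^D$ with $\|av\|_X\le\|a\|_Y\|v\|_Z$. For $e\in\{0,1\}$ put $c_k^e=K_k(a;Y)\max_{l\le k}\|\partial^eS_lu\|_Z$. Then*
$$K_n(au;X)\lesssim\sum_{k\le n}2^{(k-n)m}\big(\|a\|_\infty K_k(u;X)+c^0_k\big), \tag{2.7}$$
$$\|[\Gamma_n,a]\partial^eu\|_X\lesssim2^{n(e-1)}\|\nabla a\|_\infty\|u\|_X, \tag{2.8}$$
$$\|[\Gamma_n,a]\partial^eu\|_X\lesssim\sum_{k\le n}2^{(k-n)m}\big(2^{k(e-1)}\|\nabla a\|_\infty K_k(u;X)+c_k^e\big). \tag{2.9}$$

*Proof.* For any bilinear map $\mathcal B$,
$$\mathcal B(a,u)=\mathcal B(a,u-S_nu)+\mathcal B(a-S_na,S_nu)+\sum_{k\le n}\big(\mathcal B(S_ka,\Delta_ku)+\mathcal B(\Delta_ka,S_{k-1}u)\big).$$
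For the product, the summands are $k$-blocks, and (2.2) gives (2.7).

Estimate (2.8) is immediate for $e=0$. For $e=1$, use $[\Gamma_n,a]\partial u=[\partial\Gamma_n,a]u-\Gamma_n((\partial a)u)$.

For (2.9), take $\mathcal B(a,u)=[\Gamma_n,a]\partial^eu$. The first term of the decomposition is bounded using (2.8), and the second is $O(c_n^e)$. For the remaining terms, write
$$[\Gamma_n,\tilde a]v=\int\varphi(2^{-n}h)\,d\gamma(h),\qquad\varphi(h)=\big(\tilde a(\cdot-h)-\tilde a\big)\,v(\cdot-h).$$
Since $\varphi(0)=0$, the moment conditions give
$$\|[\Gamma_n,\tilde a]v\|_X\lesssim2^{-nm}\sup_{|h|\lesssim2^{-n}}\|\nabla_h^m\varphi(h)\|_X .$$

For $(\tilde a,v)=(\Delta_ka,\partial^eS_{k-1}u)$, the supremum is $O(2^{km}c_k^e)$.

For $(\tilde a,v)=(S_ka,\partial^e\Delta_ku)$, each term of $\nabla_h^m\varphi$ contains either a derivative of $\tilde a$ or an increment of $\tilde a$ over a distance $O(2^{-k})$. The supremum is therefore $O(2^{k(m+e-1)}\|\nabla a\|_\infty\|\Delta_ku\|_X)$. ∎

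**Lemma 2.** *For every weight,*
$$\|uv\|_{X^w}\lesssim\|u\|_\infty\|v\|_{X^w}+\|v\|_\infty\|u\|_{X^w}.$$
*For smooth $\Phi$, with constants depending on bounds for $\|u\|_\infty$ and $\|z\|_\infty$,*
$$\|\Phi(t,x,u)-\Phi(t,x,0)\|_{X^w}\lesssim\|u\|_{X^w},\qquad\|\Phi(t,x,u,z)z\|_{X^w}\lesssim\|z\|_{X^w}+\|z\|_\infty\|u\|_{X^w}.$$

*Proof.* The first bound follows from (2.7), with $Y=X$ and $Z=L^\infty$, and (2.1).

For the second, write $\Phi(S_ku)-\Phi(S_{k-1}u)=\theta_k\Delta_ku$, where $\|\partial^\alpha\theta_k\|_\infty\lesssim2^{k|\alpha|}$. This is a $k$-block of size $K_k(u;X)$. Also $\|\Phi(u)-\Phi(S_nu)\|_X\lesssim K_n(u;X)$. Now apply (2.2) and (2.1).

The third bound follows from the first two. ∎

We treat two cases together.

- **Case L (linear).** (R1) or (R2) holds, and the coefficients are extended to $t<0$ in the same class. The weight is $2^{ns}$ or a truncation of it. Constants may depend on the norms in (R1) or (R2), but not on the truncation.
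- **Case T (tame).** $(L,B)=(L_v,B_v)$ with $v\in W^{1,\infty}(Q_T)$, and $w$ is any weight. Constants depend on $v$ only through a bound for $\|v\|_{W^{1,\infty}}$, and they do not depend on $w$.

**Terms in braces are present only in Case T.** A *coefficient* is a smooth function of $(t,x,A_1,\dots,A_d)$, cut off and read in a chart. The matrix $B$ is localized in the same way.

**Lemma 3.** *For every coefficient $a$,*
$$\begin{aligned}
\|au\|_{\mathcal F^w}&\lesssim\|u\|_{\mathcal F^w}+\{\|u\|_\infty\|v\|_{\mathcal F^w}\},\\
\langle\|[\Gamma_n,a]\partial u\|_{X_1}\rangle_w&\lesssim\|u\|_{\mathcal F^w}+\{\|u\|_{W^{1,\infty}}\|v\|_{\mathcal F^w}\},\\
\langle\|[\Gamma_n,a]\partial u\|_{X_\infty}\rangle_{w^-}&\lesssim\|u\|_{\mathcal E^{w^-}}+\{\|u\|_{W^{1,\infty}}\|v\|_{\mathcal E^{w^-}}\},\\
\langle|[J_n,B]u|_{L^2}\rangle_w&\lesssim|u|_{H^{w^-}}+\{|u|_\infty|v|_{H^w}\}.
\end{aligned}$$

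*Proof.* By Lemma 1 and (2.1), only the terms $c_k^e$ remain to be estimated. Write $a=a^\flat+a^\sharp$, and split $B$ likewise. Under (R1), $a^\flat\in C_b^\sigma$ and $a^\sharp=0$. Otherwise $a^\flat\in C_b^\infty$, and Lemma 2 gives $a^\sharp\in\mathcal E^r$ under (R2) and $\|a^\sharp\|_{X^w}\lesssim\|v\|_{X^w}$ in Case T.

*The part $a^\flat$.* Take $Y=L^\infty$ and $Z=X$. We have $K_k(a^\flat;L^\infty)\lesssim2^{-k\sigma}$ and $w_{k+1}\le2^{s'}w_k$ for some $s'<\sigma$. For smooth $a^\flat$, use $\sigma=m$ and $s'=m-1$. Since $\sigma\geq1$,
$$w_kc_k^0\lesssim2^{k(s'-\sigma)}\|u\|_X,\qquad w_kc_k^1\lesssim\sum_{l\le k}2^{(k-l)(s'-\sigma)}w_lK_l(u;X).$$
The same bounds hold for $w^-$. Young's inequality concludes.

*The part $a^\sharp$ in Case T.* Take $Y=X$ and $Z=L^\infty$. This gives the terms in braces.

*The part $a^\sharp$ under (R2).* For $X=X_p$, take $Y=X_\infty$ and $Z=L^p_tL^\infty_x$. The sequence $2^{-kr}w_k$ is nonincreasing, so Bernstein's inequality gives
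$$w_kc_k^e\lesssim2^{kr}K_k(a^\sharp;X_\infty)\sum_{l\le k}2^{l(d/2+1-r)}\,2^{l(e-1)}w_lK_l(u;X).$$
The same bound holds for $w^-$. The factor before the sum is in $\ell^2$. Since $r>d/2+1$, the sum is $O(\|u\|_{X^w})$ for $e=1$ and $O(\|u\|_{X^{w^-}})$ for $e=0$. The lateral boundary has dimension $d$, and the same computation applies there with $Y=L^2$ and $Z=L^\infty$. ∎

## 3. Solutions that vanish in the past

Let $z$ be a solution with data $(0,F,G)$. Extend $z$, $F$ and $G$ by zero to $t<0$. The equation and the boundary condition then hold for $t\in(-\infty,T)$. Indeed, if $z$ is cut off smoothly at time scale $\varepsilon$, the error in the equation tends to $0$ in $X_1$, because $z\in C_tL^2$ and $z(0)=0$. Put
$$\mathcal N_w(z)=\|z\|_{\mathcal E^w}+|z|_{H^w}.$$

**Proposition 4.** *Assume (H1), (H2), and Case L or Case T. In Case T, assume also that $z\in W^{1,\infty}$. Then on $Q_\tau$, for $0<\tau\le T$,*
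$$\mathcal N_w(z)\lesssim\mathcal S:=\|F\|_{\mathcal F^w}+|G|_{H^w}+\big\{\|z\|_{W^{1,\infty}}\big(\|v\|_{\mathcal F^w}+\|v\|_{\mathcal E^{w^-}}\big)+\|z\|_\infty|v|_{H^w}\big\}.$$
*The constant also depends on $C_*$ and on an upper bound for $T$.*

*Proof.* By monotone convergence we may assume that $w$ is truncated, so that $\mathcal N_w(z)<\infty$. Set
$$\mathcal R=\mathcal S+\|z\|_{\mathcal F^w}+\|z\|_{\mathcal E^{w^-}}+|z|_{H^{w^-}}.$$

**Step 1: localization.** In a boundary chart, write $L=\partial_t+\sum\tilde A_j\partial_j$. By (H1), $\tilde A_d$ has a bounded inverse in a boundary layer whose width depends only on $C_*$ and the Lipschitz bounds. Cut off the $\chi_i$, $i\ge1$, so that they are supported well inside this layer, and add the remainders to $\chi_0$. In the layer, $\tilde A_d^{-1}=\Psi(\tilde A_d)$ for a globally smooth function $\Psi$.

For $i\geq1$, the function $\zeta=\chi_iz$ therefore satisfies
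$$\mathcal L\zeta:=\partial_d\zeta+\sum_{j=0}^{d-1}a_j\partial_j\zeta=h,\qquad B\zeta|_{x_d=0}=\chi_iG. \tag{3.1}$$
Here $\partial_0=\partial_t$, the $a_j$ are coefficients, and $h=\tilde A_d^{-1}(\chi_iF+[L,\chi_i]z)$. Lemma 3 gives $\|h\|_{\mathcal F^w}\lesssim\mathcal R$. In Case T this uses $\|F\|_\infty\lesssim\|z\|_{W^{1,\infty}}$.

Fix $n_0$ so that, for $n\geq n_0$, the mollifiers keep supports inside the chart and the layer. We have
$$\mathcal LJ_n\zeta=J_nh-\sum_j[J_n,a_j]\partial_j\zeta. \tag{3.2}$$
Together with (2.8), this shows that $J_n\zeta\in H^1$.

By (2.8) and density, the commutators in (3.2) tend to $0$ in $X_1$. So as $n\to\infty$, $J_n\zeta\to\zeta$ in $X_\infty$, the traces converge in $L^2$, and $\mathcal LJ_n\zeta\to h$ in $X_1$. The interior piece $\chi_0z$ is treated in the same way, with $L$ and $P_n$ in place of $\mathcal L$ and $J_n$.

Consequently (1.3) applies to $(1-J_n)\zeta$, to $(1-P_n)\chi_0z$, and to $z$ itself. In particular,
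$$\|z\|_{X_\infty}+|z|_{L^2}\lesssim\|F\|_{X_1}+|G|_{L^2}\le\mathcal S. \tag{3.3}$$

**Step 2: tangential regularity.** For $n\geq n_0$, (1.3) and (3.2) give
$$\begin{aligned}\|(1-J_n)\zeta\|_{X_\infty}+|(1-J_n)\zeta|_{L^2}\lesssim{}&\|(1-J_n)h\|_{X_1}+\sum_j\|[J_n,a_j]\partial_j\zeta\|_{X_1}\\&+|(1-J_n)\chi_iG|_{L^2}+|[J_n,B]\zeta|_{L^2}.\end{aligned}$$
The indices $n<n_0$ are covered by (3.3). Lemma 3 and (2.4) yield
$$\langle\|(1-J_n)\zeta\|_{X_\infty}\rangle_w+|\zeta|_{H^w}\lesssim\mathcal R. \tag{3.4}$$
The same argument with $P_n$ gives $\|\chi_0z\|_{\mathcal E^w}\lesssim\mathcal R$.

**Step 3: normal regularity.** Let $\lambda\geq1$ be an integer, let $n\geq n_0+\lambda$, and put $\Gamma_n=M_nJ_{n-\lambda}$. By (2.6) and (3.1),
$$(1-N_n)\zeta=(1-N_n)(1-J_{n-\lambda})\zeta+2^{-n}\Big(\Gamma_nh-\sum_j[\Gamma_n,a_j]\partial_j\zeta-\sum_ja_j\partial_j\Gamma_n\zeta\Big).$$
We estimate the four terms in the norm $\langle\|\cdot\|_{X_\infty}\rangle_w$.

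- The first is at most $C_\lambda\mathcal R$, by (3.4) and $w_n\le2^{\lambda m}w_{n-\lambda}$.
- The operator $J_{n-\lambda}$ maps $X_1$ to $X_\infty$ with norm $O(2^n)$. Hence $2^{-n}\|\Gamma_nh\|_{X_\infty}\lesssim K_n(h;X_1)$, and the second term is $O(\mathcal R)$.
- The third is at most $C_\lambda\mathcal R$, by the third line of Lemma 3.
- For the fourth, $2^{-n}\|a_j\partial_jJ_{n-\lambda}M_n\zeta\|_{X_\infty}\le C2^{-\lambda}K_n(\zeta;X_\infty)$, with $C$ independent of $\lambda$.

Since $1-P_n=(1-J_n)+J_n(1-N_n)$, we deduce from (2.4), (3.3) and (3.4) that
$$\|\zeta\|_{\mathcal E^w}\le C2^{-\lambda}\|\zeta\|_{\mathcal E^w}+C_\lambda\mathcal R .$$
Fixing $\lambda$ large and summing over the charts gives $\mathcal N_w(z)\lesssim\mathcal R$.

**Step 4: conclusion.** The $w^-$ norms of $z$ in $\mathcal R$ are absorbed using (2.1) and (3.3). Let $\mathcal N(\tau)$ and $\mathcal S(\tau)$ denote the quantities on $Q_\tau$. By (2.5),
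$$\mathcal N(\tau)^2\lesssim\mathcal S(\tau)^2+\int_0^\tau\mathcal N(t)^2\,dt .$$
As $\mathcal S$ is nondecreasing, Gronwall's lemma finishes the proof. ∎

## 4. Lifting without loss

Extend $u_0$, $f$ and the coefficients to the whole space by fixed linear operators. Let $1_+$ be the indicator function of $\{t>0\}$.

**Lemma 5.** *Assume (R1) or (R2), and let $(u_0,f)\in H^s\times\mathcal F^s$. There is $U\in\mathcal F^{s+1}(\mathbb R^{1+d})$ such that*
$$U(0)=u_0,\qquad F:=1_+(f-LU)\in\mathcal F^s(\mathbb R^{1+d}),$$
*and the map $(u_0,f)\mapsto(U,F)$ is linear and bounded.*

*For (1.6) with $s>d/2+1$, such a $U$ exists with $L_U$ in place of $L$. On each ball of data, the map $(u_0,f)\mapsto(U,F)$ can then be chosen bounded and Lipschitz.*

*In both cases, $\partial_t^jU(0)=u_j$ for $j<s$.*

*Proof.* Take $\psi\in C_c^\infty(\mathbb R)$ equal to $1$ on $[-1,1]$, and let $\Delta_n^x$ be the spatial Littlewood–Paley operators. Define
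$$\Lambda_0u_0=\sum_n\psi(2^nt)\Delta_n^xu_0,\qquad\Lambda_1p=\sum_n\psi(2^nt)\int_0^t\Delta_np(t')\,dt'.$$

By Bernstein's inequality, $\int_0^t\Delta_np$ is an $n$-block in $X_\infty$ of size $\|\Delta_np\|_{X_1}$. So the $n$-th terms of the two series are $n$-blocks in $X_1$, of sizes $2^{-n}\|\Delta_n^xu_0\|_{L^2}$ and $2^{-n}\|\Delta_np\|_{X_1}$. By (2.3), the maps
$$\Lambda_0:H^s\to\mathcal F^{s+1},\qquad\Lambda_1:\mathcal F^s\to\mathcal F^{s+1}$$
are bounded. The series converge in $C_tL^2$, so $(\Lambda_0u_0)(0)=u_0$ and $(\Lambda_1p)(0)=0$.

The functions
$$\partial_t\big(\psi(2^nt)\Delta_n^xu_0\big),\qquad\partial_t\Big(\psi(2^nt)\int_0^t\Delta_np\Big)-\Delta_np$$
are $n$-blocks in $X_1$ of sizes $\|\Delta_n^xu_0\|_{L^2}$ and $\|\Delta_np\|_{X_1}$. They vanish for $|t|<2^{-n}$, so they remain blocks of the same sizes after multiplication by $1_+$. Hence
$$1_+\partial_t\Lambda_0:H^s\to\mathcal F^s\quad\text{and}\quad1_+(\partial_t\Lambda_1-1):\mathcal F^s\to\mathcal F^s\quad\text{are bounded.} \tag{4.1}$$

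For $0<\varepsilon\le1$, put
$$p(V)=\varepsilon f(\varepsilon t,x)-\varepsilon\sum_jA_j(\varepsilon t,x)\partial_jV,$$
with $A_j(\varepsilon t,x,V)$ in the quasilinear case. In the norms of §2.1, the map $f\mapsto\varepsilon f(\varepsilon t,x)$ does not increase the $\mathcal F^s$ norm. The map $a\mapsto a(\varepsilon t,x)$ is bounded on $\mathcal E^r$ and on $C_b^\sigma$, uniformly in $\varepsilon$.

By the first line of Lemma 3, $p:\mathcal F^{s+1}\to\mathcal F^s$ therefore has Lipschitz constant $O(\varepsilon)$. In the quasilinear case this holds on bounded sets, by Lemma 2 and the embeddings $\mathcal F^{s+1}\subset\mathcal E^s\subset W^{1,\infty}$. For small $\varepsilon$, the contraction principle gives a solution of
$$V=\Lambda_0u_0+\Lambda_1p(V)$$
with the stated dependence on the data. It satisfies
$$\partial_tV-p(V)=\partial_t\Lambda_0u_0+(\partial_t\Lambda_1-1)p(V).$$
By (4.1), $U(t,x)=V(t/\varepsilon,x)$ has the required properties.

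Finally, let $j<s-1$. By (1.2), both $f-LU$ and $1_+(f-LU)$ belong to $C^j(\mathbb R;L^2)$. Thus $\partial_t^j(f-LU)(0)=0$, which is the recursion defining $u_{j+1}$. The same argument applies with $L_U$. ∎

We recall the classical criterion for extension by zero ([LM, Ch. 1, §11], applied in $t$ with values in $L^2(\partial\Omega)$). For $h\in H^s(\Sigma_T)$, the following are equivalent.

- **(Z1)** $1_+h\in H^s((-\infty,T)\times\partial\Omega)$.
- **(Z2)** $t^{-s}h\in L^2(\Sigma_T)$.
- **(Z3)** $\partial_t^jh(0)=0$ for $j<s-\frac12$, and $t^{-1/2}\partial_t^kh\in L^2(\Sigma_T)$ if $s=k+\frac12$.

When they hold, $|1_+h|_{H^s}\lesssim|h|_{H^s}$, with $|t^{-1/2}\partial_t^kh|_{L^2}$ added to the right side if $s=k+\frac12$.

**Lemma 6.** *Let $U$ be as in Lemma 5. Put $G=1_+(g-BU)$ in the linear case and $G=1_+(g-b(U))$ in the quasilinear case. Then the data are compatible if and only if $G\in H^s$.*

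*For compatible data, $|G|_{H^s}\lesssim\mathcal D_s$ in the linear case. In the quasilinear case, $|G|_{H^s}\le C(R_0)$, and $G$ depends continuously on the data for the convergence in Theorem B(3).*

*Proof.* By (1.2), $U\in H^{s+1/2}$. So its trace lies in $H^s$, and so does $BU$, respectively $b(U)$. Since $\partial_t^jU(0)=u_j$, the pointwise conditions in (Z3) are exactly the pointwise compatibility conditions.

Now let $s=k+\frac12$. For $W\in H^1(\mathbb R^{1+d})$, put
$$\delta W(t,x)=W(t,x)-W(0,x+t\nu(x)),\qquad x\in\partial\Omega .$$
In the collar coordinates $(t,y)$, integrate along the segment from $(t,0)$ to $(0,t)$ and apply Cauchy–Schwarz. This gives
$$|t^{-1/2}\delta W|_{L^2(\Sigma_{t_0})}\lesssim\|W\|_{H^1}. \tag{4.2}$$

*Quasilinear case.* We have $b(U)\in H^{k+1}(\mathbb R^{1+d})$ and
$$t^{-1/2}\partial_t^k(g-b(U))=\mathfrak d-t^{-1/2}\delta\big(\partial_t^k[b(U)]\big).$$
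The equivalence and the bound follow from (4.2). For continuity, apply the same linear estimates to differences, noting that $U\mapsto b(U)$ is continuous on $H^{s+1/2}$ by Lemma 2.

*Linear case.* With $D_l=\delta(\partial_t^{k-l}U)$,
$$t^{-1/2}\partial_t^k(g-BU)=\mathfrak d-\sum_{l=0}^k\binom kl\partial_t^lB\;t^{-1/2}D_l .$$
It suffices to bound each summand in $L^2$ by $C\|U\|_{H^{k+1}}$. For $l=0$ this is (4.2).

For $l\geq1$, $D_l$ lies in $H^{l+1/2}(\Sigma_{t_0})\subset H^1_tH^{l-1}_x$ and vanishes at $t=0$. So $t^{-1/2}D_l$ is bounded in $L^\infty_tH_x^{l-1}$. Under (R1), $\partial_t^lB$ is bounded. Under (R2), it lies in $L^\infty+L^2_tH_x^{r-l}$, and $H^{r-l}\cdot H^{l-1}\subset L^2(\partial\Omega)$ because $r-1>(d-1)/2$. ∎

## 5. Proof of Theorem A

Uniqueness follows from (3.3). Let $U,F,G$ be given by Lemmas 5 and 6. Then $z=u-U$ is the solution with data $(0,F,G)$.

**Sufficiency.** If the data are compatible, Proposition 4 in Case L gives
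$$\|z\|_{\mathcal E^s}+|z|_{H^s}\lesssim\|F\|_{\mathcal F^s}+|G|_{H^s}\lesssim\mathcal D_s .$$
By (1.2) and the trace theorem, $U$ obeys the same bound.

**Necessity.** Assume (1.5). It suffices to show that the trace of $z$ satisfies (Z1). Indeed, we then have $G=B\,1_+z\in H^s$, and Lemma 6 applies.

Differentiating the equation gives $\partial_t^ju(0)=u_j$, so $\partial_t^jz(0)=0$ for $j<s$. Since $z\in C^j_tH_x^{s-j}$, its trace satisfies the pointwise conditions in (Z3). This finishes the proof unless $s=k+\frac12$.

In that case we verify (Z2). Put
$$\omega_n=\|z\|_{X_\infty(\Omega_{2^{-n}})}+\|F\|_{X_1(\Omega_{2^{-n}})}$$
for large $n$. We claim that $(2^{ns}\omega_n)\in\ell^2$.

Since $F$ vanishes for $t<0$, the function $P_{n-1}F$ vanishes for $t<2^{-n}$. By (2.4), the second term of $\omega_n$ is $O(K_{n-1}(F;X_1))$, as required.

For the first term, let $\tilde z\in\mathcal E^s(\mathbb R^{1+d})$ extend $z|_{\Omega_T}$. For $x\in\Omega$, the Taylor polynomials in $t$ of degree $k$ at $t=0$ of the $\Delta_l\tilde z$ sum to zero. Subtracting them term by term gives
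$$\|z(t)\|_{L^2}\lesssim\sum_l\min\big((2^lt)^{k+1},(2^lt)^k\big)\|\Delta_l\tilde z\|_{X_\infty}.$$
Hence
$$2^{ns}\|z\|_{X_\infty(\Omega_{2^{-n}})}\lesssim\sum_l2^{-|l-n|/2}\,2^{ls}\|\Delta_l\tilde z\|_{X_\infty},$$
which proves the claim.

Now take $\zeta=\chi_iz$ as in (3.1), and let $I_n=(2^{-n},2^{1-n})$. For $t\in I_n$, (3.2) and (2.8) give
$$\|J_n\zeta(t)\|_{L^2}+2^{-n}\|\partial_dJ_n\zeta(t)\|_{L^2}\lesssim\omega_{n-1}.$$
The trace inequality $|y|_{L^2}^2\le2\|y\|_{L^2}\|\partial_dy\|_{L^2}$, integrated over $I_n$, yields
$$|J_n\zeta|_{L^2(I_n\times\mathbb R^{d-1})}\lesssim\omega_{n-1}.$$

On $I_n$ the operator $J_n$ uses only positive times. So if $\tilde\zeta$ is any $H^s$ extension of the trace of $\zeta$ from $0<t<T$, then
$$|(1-J_n)\zeta|_{L^2(I_n\times\mathbb R^{d-1})}\lesssim K_n(\tilde\zeta;L^2).$$
Therefore $\sum_n4^{ns}|\zeta|^2_{L^2(I_n\times\mathbb R^{d-1})}<\infty$, which is (Z2). ∎

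## 6. Proof of Theorem B

Let $U,F,G$ be given by Lemmas 5 and 6, using the same lifting map for all data with $\mathcal D_s\le R_0$. For a weight $w$ put, on $Q_{T_0}$,
$$D_w=\mathcal N_w(U)+\|U\|_{\mathcal F^w}+\|\nabla U\|_{\mathcal F^w}+\|F\|_{\mathcal F^w}+|G|_{H^w}.$$
For $w_n=2^{ns}$ we write $\mathcal N_s$ in place of $\mathcal N_w$. For this weight, $D_w+\|U\|_{W^{1,\infty}}\le C(R_0)$.

Taylor's formula defines a smooth bilinear-form-valued function $\mathsf Q$ with
$$b(u-y)=b(u)-B_uy+\mathsf Q(u,y)[y,y]. \tag{6.1}$$
Let $z$ vanish for $t\le0$, and put $u=U+z$. Then $u$ solves (1.6) on $[0,T]$ if and only if, for $t<T$,
$$\begin{aligned}L_uz&=\mathsf F(z):=F-\sum_j\big(A_j(u)-A_j(U)\big)\partial_jU,\\ B_uz&=\mathsf G(z):=G+\mathsf Q(u,z)[z,z].\end{aligned} \tag{6.2}$$
By Lemma 2, with constants depending on bounds for $\|U\|_{W^{1,\infty}}$, $\|z\|_\infty$ and $\|y\|_\infty$,
$$\begin{aligned}\|\mathsf F(z)-F\|_{\mathcal F^w}&\lesssim\|z\|_{\mathcal F^w}+\|z\|_\infty D_w,\\ |\mathsf Q(u,y)[y,y]|_{H^w}&\lesssim\|y\|_\infty\big(|y|_{H^w}+|u|_{H^w}\big).\end{aligned} \tag{6.3}$$

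### 6.1. Existence

Let $\mathcal Z$ be the set of functions $z$ on $Q_T$ that vanish for $t<0$ and satisfy $\mathcal N_s(z)\le R$. Give it the distance
$$\operatorname{dist}(z,z')=\|z-z'\|_{X_\infty}+|z-z'|_{L^2}.$$
This space is complete. Indeed, each $K_n$ is continuous for this distance, so Fatou's lemma preserves the bound. Cauchy sequences also converge in $H^1$ by interpolation, which identifies the trace of the limit.

Fix $0<\alpha<\min(1,s-d/2-1)$, so that $\mathcal E^s\subset C_b^{1+\alpha}$. For $z$ vanishing in the past and $T\le1$, this embedding and (2.5) give
$$\|z\|_{W^{1,\infty}}+\|z\|_{\mathcal F^s}\lesssim T^\alpha\mathcal N_s(z). \tag{6.4}$$

Fix a compact neighbourhood $\mathcal K'\subset\mathcal O$ of $\mathcal K$, and take $T$ small depending on $R$. Then for $z\in\mathcal Z$, the function $u=U+z$ is $\mathcal K'$-valued on $\Omega_T$, and $\|u\|_{W^{1,\infty}}\le\|U\|_{W^{1,\infty}}+1$. So (Q) applies with a constant independent of $R$.

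Define $\mathcal Tz$ as the solution of
$$L_u\mathcal Tz=\mathsf F(z),\qquad B_u\mathcal Tz=\mathsf G(z),\qquad\mathcal Tz=0\ \text{ for }t\le0 .$$
By Lemma 2, (R2) holds with $r=s$. Case L of Proposition 4 shows that $\mathcal N_s(\mathcal Tz)<\infty$. In particular $\mathcal Tz$ is Lipschitz, so Case T applies. With (6.3) and (6.4), it gives
$$\mathcal N_s(\mathcal Tz)\le C_1+C(R)T^\alpha\big(1+\mathcal N_s(\mathcal Tz)\big),$$
where $C_1=C_1(\mathcal K,R_0)$ does not depend on $R$. With $R=4C_1$ and $T$ small, $\mathcal T$ maps $\mathcal Z$ into itself.

For $z,z'\in\mathcal Z$, the difference $y=\mathcal Tz-\mathcal Tz'$ satisfies the pointwise bounds
$$|L_uy|\le C|z-z'|,\qquad|B_uy|\le C\big(|z|+|z'|+|\mathcal Tz'|\big)|z-z'|.$$
By (1.3) and (6.4), $\operatorname{dist}(\mathcal Tz,\mathcal Tz')\le C(R)T^\alpha\operatorname{dist}(z,z')$. For small $T$ there is a fixed point, and it solves (6.2). This proves (1).

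### 6.2. Uniqueness

Let $u,u'$ be Lipschitz solutions with data $(u_0,f,g)$ and $(u_0',f',g')$, and put $y=u-u'$. Then
$$L_uy=f-f'+O(|y|),\qquad B_uy=g-g'+O(|y|^2).$$
If $\|y\|_{L^\infty(\Omega_\tau)}$ is small enough, the quadratic term is absorbed in (1.3). Gronwall's lemma then gives, on $[0,\tau]$,
$$\|y\|_{X_\infty}+|y|_{L^2}\lesssim\|u_0-u_0'\|_{L^2}+\|f-f'\|_{X_1}+|g-g'|_{L^2}. \tag{6.5}$$
The threshold and the constant depend only on the ranges and Lipschitz norms of $u$ and $u'$.

Suppose the data coincide and $y=0$ up to time $\tau_0$. Then $\|y\|_{L^\infty(\Omega_\tau)}\le C(\tau-\tau_0)$. So (6.5) shows that $y=0$ on a further interval of fixed length. Iterating proves uniqueness.

### 6.3. Regularity of Lipschitz solutions

**Proposition 7.** *Let $u$ be a Lipschitz solution on $[0,T']$, and let $z=1_+(u-U)$. For every weight with $w_n\geq2^n$, we have $\mathcal N_w(z)\le CD_w$ on $Q_{T'}$. The constant depends only on $T_0$, on a compact subset of $\mathcal O$ containing the values of $u$, and on bounds for $\|u\|_{W^{1,\infty}}$ and $\|U\|_{W^{1,\infty}}$.*

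*Proof.* Extend $u$ by $U$ for $t<0$. Let $\ell$ be an integer to be fixed, and truncate $w$ at a level $N\geq\ell$. We work on $Q_\tau$ with $\tau\le T'$, and put $\mathcal Y=D_w+\|z\|_{\mathcal F^w}$. Constants written $C$ do not depend on $\ell$, and no constant depends on $N$.

Extend $z$ in $x$, and set $\underline z=P_\ell z$ and $y=z-\underline z$. Both functions vanish for $t<0$, and
$$\|y\|_\infty\le C2^{-\ell},\qquad\|y\|_{W^{1,\infty}}+\|\underline z\|_{W^{1,\infty}}\le C.$$
All derivatives of $\underline z$ of order at most $m+1$ are bounded in $X_1\cap X_\infty$ by $C_\ell\|z\|_{X_1}$. Hence
$$\mathcal N_w(\underline z)+\|\nabla\underline z\|_{\mathcal F^w}\le C_\ell\mathcal Y .$$

On the boundary, $b(u)=G+b(U)$. With (6.1) and (6.2), this gives
$$L_uy=\mathsf F(z)-L_u\underline z,\qquad B_uy=G+b(U)-b(U+\underline z)+\mathsf Q(u,y)[y,y].$$
By Lemma 2 and (6.3),
$$\|L_uy\|_{\mathcal F^w}\le C_\ell\mathcal Y,\qquad|B_uy|_{H^w}\le C_\ell\mathcal Y+C2^{-\ell}\mathcal N_w(z).$$
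Apply Proposition 4 to $y$, in Case T with $v=u$, and add the bound for $\underline z$:
$$\mathcal N_w(z)\le C2^{-\ell}\mathcal N_w(z)+C\|z\|_{\mathcal E^{w^-}}+C_\ell\mathcal Y .$$

By (2.1), $\|z\|_{\mathcal E^{w^-}}\le\eta\,\mathcal N_w(z)+C_\eta\|z\|_{X_\infty}$. By (2.4) and $w_\ell\geq2^\ell$,
$$\|z\|_{X_\infty}\le\|y\|_{X_\infty}+\|\underline z\|_{X_\infty}\le C2^{-\ell}\mathcal N_w(z)+C_\ell\mathcal Y .$$
Choosing first $\eta$ small and then $\ell$ large gives
$$\mathcal N_w(z)\lesssim D_w+\|z\|_{\mathcal F^w}.$$
Apply (2.5) and Gronwall's lemma, and let $N\to\infty$. ∎

Taking $w_n=2^{ns}$ completes the proof of (2).

### 6.4. Continuity

Let the data converge as in (3). Denote the solutions by $u^i$, and the solution for the limiting data by $u$. By §6.1, all of them are $\mathcal K'$-valued and uniformly Lipschitz. Thus
$$\|u^i-u\|_{L^\infty(\Omega_T)}\le\|u_0^i-u_0\|_\infty+CT.$$
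After decreasing $T(\mathcal K,R_0)$, estimate (6.5) applies for large $i$. So $u^i\to u$ in $X_\infty$, and the traces converge in $L^2$.

By Lemmas 5 and 6, $(U^i,F^i,G^i)$ converges in $\mathcal F^{s+1}\times\mathcal F^s\times H^s$. Let $c_n^i$ be $2^{ns}$ times the sum of the quantities $K_n$ that occur in $D_w$ for the $i$-th data. The sequences $c^i$ converge in $\ell^2$. We can therefore choose $0=n_0<n_1<\cdots$ with
$$\sup_i\sum_{n\geq n_j}(c_n^i)^2\le8^{-j}\qquad(j\geq1).$$

Put $w_n=2^{ns+j}$ for $n_j\le n<n_{j+1}$. This is a weight because $s+1\le m-1$, and $D_w$ is bounded uniformly in $i$. By Proposition 7, $u^i$ and $u$ are bounded in $\mathcal E^w$, and their traces are bounded in $H^w$. Splitting the sums at $n_j$ gives, on $\Omega_T$,
$$\mathcal N_s(u^i-u)\le C_j\big(\|u^i-u\|_{X_\infty}+|u^i-u|_{L^2}\big)+C2^{-j}.$$
Letting $i\to\infty$ and then $j\to\infty$ proves (3).

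### 6.5. Continuation

Let $T^*\le T_0$ be the supremum of the existence times of Lipschitz solutions, and assume the bounds in (4). Proposition 7 bounds $u$ in $H^1(\Omega_T)$ uniformly for $T<T^*$. So $u$ is a Lipschitz solution on $[0,T^*]$, and by (2) it lies in $\mathcal E^s(\Omega_{T^*})$.

Suppose that $T^*<T_0$. Choose $s'\in(d/2+1,s]$ with $s'\notin\mathbb N+\frac12$. At regularity $s'$, only the pointwise compatibility conditions are required. They hold for the data $(u(T^*),f,g)$ at time $T^*$, as one sees by differentiating the equation and the boundary condition from the left.

Part (1), applied at regularity $s'$ from time $T^*$, extends $u$ as a Lipschitz solution beyond $T^*$. This contradicts the definition of $T^*$ and proves (4). ∎
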